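\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\connect}{\xleftrightarrow}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e_1}
\newcommand{\dist}{\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of the sharp half-space two-point estimate for high-dimensional Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For critical Bernoulli percolation on $\Z^d$ with $d>6$, Panis and Schapira determined the half-space two-point function up to constants, assuming the usual full-space estimate. We give a short proof of their theorem from this assumption and the BK and FKG inequalities alone. The regularity theory for clusters is replaced by a moment bound for a single path. The earlier half-space estimates on which the original proof depends are obtained along the way.
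\end{abstract}

\section{Introduction}

Fix an integer $L\ge1$ and join two distinct vertices $x,y\in\Z^d$ by an edge when $\|x-y\|_1\le L$. This is the nearest-neighbour lattice if $L=1$, and the spread-out lattice otherwise. Under $\PP$, the edges are open independently with the critical probability $p_c\in(0,1)$. For $A\subset\Z^d$, the restricted two-point function
\begin{equation}
\tau_A(x,y):=\PP[x\connect{A\:}y]
\end{equation}
is the probability that an open path with all its vertices in $A$ joins $x$ to $y$. It vanishes unless $x,y\in A$. We omit $A$ when $A=\Z^d$.

Our only hypothesis, besides $d>6$, is the mean-field estimate
\begin{equation}\tag{$*$}\label{star}
\tau(x,y)\asymp\frac1{1+|x-y|^{d-2}}\qquad(x,y\in\Z^d),
\end{equation}
where $|\cdot|$ is the $\ell^\infty$ norm. It is known for $L=1$ and $d>10$ \cite{HS90,Har08,FvdH17}, and for $d>6$ and $L$ large \cite{HHS03,DCP25}.

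Let $\HH:=\{x\in\Z^d:x_1\ge0\}$. Chatterjee and Hanson \cite{CH20} showed that $\tau_\HH(x,y)$ has order $|x-y|^{2-d}$, $|x-y|^{1-d}$ or $|x-y|^{-d}$ when zero, one or two of the points lie on the boundary and the others are at height at least of order $|x-y|$. Chatterjee, Hanson and Sosoe \cite{CHS23} allowed one point to be at an intermediate height. The general form was conjectured by Hutchcroft, Michta and Slade \cite[Remark~3.4]{HMS23} and established by Panis and Schapira \cite{PS25}. Set $r_{x,y}:=\min(x_1,|x-y|)$.

\begin{Thm}[\cite{PS25}]\label{thm:main}
Suppose that $d>6$ and that \eqref{star} holds. There are $c,C>0$ such that, for all $x,y\in\HH$,
\begin{equation}
c\,\frac{(1+r_{x,y})(1+r_{y,x})}{1+|x-y|^d}\le\tau_\HH(x,y)\le C\,\frac{(1+r_{x,y})(1+r_{y,x})}{1+|x-y|^d}.
\end{equation}
\end{Thm}

The proof in \cite{PS25} combines the results of \cite{CH20,CHS23} with a reversed Simon--Lieb inequality. That inequality is obtained from capacity estimates and from the regular points of Kozma and Nachmias \cite{KN11}, in the form of \cite{ASS25}. Panis and Schapira later found a more direct reversal using pivotal edges \cite{PS26}, which they again make effective through regular points. The proof given here uses no regular points, no capacity and no previous half-space estimate.

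The difficulty in any such reversal is the following. Suppose that $x$ is connected inside a set $S$ to a boundary vertex $u$. A connection from the vicinity of $u$ to a distant point must then avoid the cluster of $x$. The works above show that this cluster is thin around most such $u$. Because its volume near $u$ depends on the whole configuration, they need localised events and a box-by-box exploration. We control only \emph{one open path} from $x$ to $u$. A path can be cut at its visits to a box, so the BK inequality directly bounds the probability that it makes many visits (Lemma~\ref{lem:sparse}). Given the first open path that makes few visits, the FKG inequality bounds the rest of the cluster in expectation, and this is enough.

\begin{Rem}
Section~\ref{sec:glue} takes the place of \cite[Section~4]{PS25}. Most of Sections~\ref{sec:upper} and~\ref{sec:lower} takes the place of the results imported there from \cite{CH20,CHS23}.
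\end{Rem}

\begin{Rem}
Several ingredients are borrowed. The reduction to exit sums of boxes is that of \cite{PS25}. The estimate for connections avoiding a cluster goes back to \cite{AN84}. From \cite{KN11} come the ideas of restarting at a large fixed distance from $u$, and of weighing a large deviation bound against the cost of a local connection. The pivotality argument in Section~\ref{sec:proofglue} adapts \cite[Theorem~1.2]{PS26}. Cutting a path at a lowest vertex is the Wiener--Hopf decomposition of random walks; see \cite{DCP25} for a similar use in percolation.
\end{Rem}

\paragraph{Notations.} The constants $c,C$ and those implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $d$, $L$ and parameters that have already been fixed. We write $\jb z:=1+|z|$ and $\ee:=(1,0,\dots,0)$, and we call $z_1$ the \emph{height} of $z$. The distance $\dist(\cdot,\cdot)$ is taken in the $\ell^\infty$ norm. A \emph{cube of side $s$} is a translate of $\{0,\dots,s\}^d$. We set $Q_r(z):=\{w\in\Z^d:|w-z|\le r\}$ and $Q_r:=Q_r(0)$. For $S\subset\Lambda$, let $\partial_\Lambda S$ be the set of vertices of $S$ with a neighbour in $\Lambda\setminus S$, and let $\partial S:=\partial_{\Z^d}S$. Thus $\partial\HH=\{u:0\le u_1<L\}$. Summing \eqref{star} gives, for $s\ge1$ and $w,z\in\Z^d$,
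\begin{equation}\label{eq:sums}
\sum_{t\in Q_s(w)}\tau(w,t)\lesssim s^2,\qquad\sum_{t\in\Z^d}\tau(w,t)\tau(t,z)\lesssim\jb{w-z}^{4-d}.
\end{equation}

\paragraph{Correlation inequalities.} For increasing events $E$ and $F$, the BK and FKG inequalities read $\PP[E\circ F]\le\PP[E]\PP[F]\le\PP[E\cap F]$, where $\circ$ denotes disjoint occurrence \cite[Chapter~2]{Gri99}. Cutting an open self-avoiding path just before it first leaves $S$, and applying BK, gives the Simon--Lieb inequality: for $x\in S\subset\Lambda$ and $y\in\Lambda$,
\begin{equation}\tag{SL}\label{SL}
\tau_\Lambda(x,y)\le\tau_S(x,y)+\sum_{u\in\partial_\Lambda S}\tau_S(x,u)\,\tau_\Lambda(u,y).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

From now on, $d>6$ and \eqref{star} holds. We state three propositions and deduce the theorem from them. The first is a converse to \eqref{SL}, and it will be used to prove the other two.

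\begin{Prop}\label{prop:glue}
For every $a>0$, there are $K,c>0$ with the following property. Let $S$ be a cube or the complement of a cube, let $U\subset\partial S$, and let $\Lambda\supset S$. Suppose that $y\in\Lambda$, $n\ge4K$ and $M>0$ satisfy $\dist(y,S)\ge n$ and
\begin{align}
\tau_\Lambda(t,y)&\le M\max\Big(1,\frac n{\jb{t-y}}\Big)^{d-1}&&\text{for all }t\in\Lambda,\label{H1}\\
\tau_\Lambda(z,y)&\ge aM&&\text{for all }z\in\Z^d\text{ with }\dist(z,U)\le2K.\label{H2}
\end{align}
Then, for every $x\in S$,
\begin{equation}
\tau_\Lambda(x,y)\ge cM\sum_{u\in U}\tau_S(x,u).
\end{equation}
\end{Prop}

We call $y$ the \emph{target} and $n$ the \emph{scale}. By \eqref{star}, condition \eqref{H1} always holds with $M=Cn^{2-d}$, and we take this value unless we say otherwise. In every application $a$ is independent of the scale, so we may assume that the scale is much larger than $K$.

For $x\in\HH$ and $n\ge0$, let $B_n(x):=Q_n(x+\max(n-x_1,0)\ee)$. This is the cube $Q_n(x)$, raised just enough to fit in $\HH$. It satisfies $Q_n(x)\cap\HH\subset B_n(x)\subset Q_{2n}(x)$. For $\varepsilon>0$, set $U_n^\varepsilon(x):=\{u\in\partial_\HH B_n(x):u_1\ge\varepsilon n\}$ and
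\begin{equation}
\phi_n(x):=\sum_{u\in\partial_\HH B_n(x)}\tau_{B_n(x)}(x,u),\qquad\phi_n^\varepsilon(x):=\sum_{u\in U_n^\varepsilon(x)}\tau_{B_n(x)}(x,u).
\end{equation}

\begin{Prop}\label{prop:upper}
For all $x,y\in\HH$ and $n\ge1$,
\begin{equation}
(a)\quad\tau_\HH(x,y)\lesssim\frac{1+r_{y,x}}{\jb{x-y}^{d-1}},\qquad\qquad(b)\quad\phi_n(x)\lesssim\frac{1+\min(x_1,n)}n.
\end{equation}
\end{Prop}

\begin{Prop}\label{prop:lower}
\begin{enumerate}
\item[$(a)$] For every $A\ge1$, there is $c>0$ such that $\tau_\HH(x,y)\ge c\jb{x-y}^{2-d}$ whenever $|x-y|\le A\min(x_1,y_1)$.
\item[$(b)$] There is $\varepsilon\in(0,1)$ such that $\phi_n^\varepsilon(x)\gtrsim(1+\min(x_1,n))/n$ for all $x\in\HH$ and all large $n$, uniformly in $x$.
\end{enumerate}
\end{Prop}

Propositions~\ref{prop:upper}$(a)$ and~\ref{prop:lower}$(a)$ were first proved in \cite{CHS23} and \cite{CH20} respectively. The two parts $(b)$ are \cite[Proposition~2.2]{PS25}, for slightly different boxes. All four are proved below.

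\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Since $p_c^{d|x-y|}\le\tau_\HH(x,y)\le1$, we may assume that $n:=\lfloor|x-y|/10\rfloor$ is large. With $m_z:=(1+\min(z_1,n))/n$, we must show that $\tau_\HH(x,y)\asymp m_xm_yn^{2-d}$. The upper bound follows from \eqref{SL} and Proposition~\ref{prop:upper}:
\begin{equation}
\tau_\HH(x,y)\le\phi_n(x)\max_{u\in B_n(x)}\tau_\HH(u,y)\lesssim m_x\cdot m_yn^{2-d}.
\end{equation}

For the lower bound, fix $\varepsilon$ as in Proposition~\ref{prop:lower}$(b)$. We apply Proposition~\ref{prop:glue} twice, with $\Lambda=\HH$ and scale $n$. First take $S=B_n(y)$, $U=U_n^\varepsilon(y)$, and any target $z\in Q_{3n}(x)$ with $z_1\ge\varepsilon n/2$. Condition \eqref{H2} holds by Proposition~\ref{prop:lower}$(a)$, so
\begin{equation}\label{eq:oneside}
\tau_\HH(y,z)\gtrsim n^{2-d}\phi_n^\varepsilon(y)\gtrsim m_yn^{2-d}.
\end{equation}
Next take $S=B_n(x)$, $U=U_n^\varepsilon(x)$, target $y$ and $M=Cm_yn^{2-d}$. Condition \eqref{H1} follows from Proposition~\ref{prop:upper}$(a)$ if $y_1\le n$, and from \eqref{star} otherwise. Condition \eqref{H2} follows from \eqref{eq:oneside}. Hence $\tau_\HH(x,y)\gtrsim m_yn^{2-d}\phi_n^\varepsilon(x)\gtrsim m_xm_yn^{2-d}$.
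\end{proof}

\section{Proof of Proposition~\ref{prop:glue}}\label{sec:glue}

In this section $S$ is a cube or the complement of a cube, and no constant depends on $S$.

\subsection{Sparse paths}

We start with a crude lower bound. It is a weak form of \cite[Lemma~1.1]{KN11}, which we derive from \eqref{star}.

\begin{Lem}\label{lem:crude}
For all $w,u\in S$, one has $\tau_S(w,u)\ge\exp(-C|w-u|^{1/4})$.
\end{Lem}

\begin{proof}
The points $w$ and $u$ are linked by a chain of at most three cubes contained in $S$, of side at most $2|w-u|$, with consecutive cubes intersecting. Indeed, one cube suffices if $S$ is a cube. The complement of a cube is a union of $2d$ half-spaces, and we use one cube in each half-space visited. A third is needed only if $w$ and $u$ lie in opposite half-spaces, and then $|w-u|$ exceeds the side of the removed cube. By FKG, it is therefore enough to show that $\tau_Q(w,u)\ge\exp(-Cs^{1/4})$ for all $w,u\in Q=\{0,\dots,s\}^d$. We may assume that $s$ is large.

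As $d\ge7$, we have $\frac45(d-2)\le d-3$. By \eqref{SL} and \eqref{star}, there are thus $c_0,r_0>0$, with $r_0$ an integer and $c_0r_0^{4/5}\ge1$, such that
\begin{equation}\label{eq:step}
\tau_{Q_r}(0,z)\ge c\jb z^{2-d}-Cr^{d-1}r^{2(2-d)}\ge r^{3-d}\qquad\text{if }r\ge r_0\text{ and }|z|\le c_0r^{4/5}.
\end{equation}
For $r\le s/2$, let $w^r$ be the coordinatewise projection of $w$ on $\{r,\dots,s-r\}^d$. Then $Q_r(w^r)\subset Q$ and $|w^r-w^{r'}|\le|r-r'|$. Increasing $r$ by at most $c_0r^{4/5}$ at a time, we go from $w^{r_0}$ to $w^{\lfloor s/2\rfloor}$ in $O(s^{1/5})$ steps. By \eqref{eq:step}, each step is a connection in $Q$ of probability at least $s^{3-d}$. Do the same for $u$, and bridge the three remaining gaps, which have bounded length. FKG gives $\tau_Q(w,u)\ge\exp(-Cs^{1/5}\log s)$.
\end{proof}

Let $K_0$ be a large integer, fixed by the next lemma. Call a self-avoiding path ending at $u$ \emph{sparse} if it has at most $s^{5/2}$ vertices in $Q_s(u)$ for every integer $s\ge K_0$.

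\begin{Lem}\label{lem:sparse}
If $K_0$ is large enough, then for all $x,u\in S$,
\begin{equation}
\PP[\text{there is a sparse open path from $x$ to $u$ in $S$}]\ge\tfrac12\tau_S(x,u).
\end{equation}
\end{Lem}

\begin{proof}
Let $D_s$ be the event that some open self-avoiding path in $S$, starting at $x$, has more than $s^{5/2}$ vertices in $Q_s(u)$. For $1\le k\le\sqrt s$, let $N$ count the sequences $w_1,\dots,w_k$ in $Q_s(u)\cap S$ for which
\[
\{x\connect{S\:}w_1\}\circ\{w_1\connect{}w_2\}\circ\dots\circ\{w_{k-1}\connect{}w_k\}
\]
occurs. On $D_s$, any $k$ of the visits, listed in order, form such a sequence. Since $\binom mk\ge(m/k)^k$, we then have $N\ge(s^{5/2}/k)^k$. By FKG and Lemma~\ref{lem:crude}, $\tau_S(x,w_1)\le e^{Cs^{1/4}}\tau_S(x,u)$. So BK and \eqref{eq:sums} give, for some $C_0\ge1$,
\begin{equation}
\mathbb E[N]\le(2s+1)^de^{Cs^{1/4}}\tau_S(x,u)\,(C_0s^2)^k.
\end{equation}
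For $s$ large, choose $k=\lfloor\sqrt s/(eC_0)\rfloor$. Markov's inequality yields
\begin{equation}
\PP[D_s]\le(2s+1)^de^{Cs^{1/4}-k}\,\tau_S(x,u).
\end{equation}
Hence $\sum_{s\ge K_0}\PP[D_s]\le\frac12\tau_S(x,u)$ if $K_0$ is large. When none of these events occurs, every open self-avoiding path from $x$ to $u$ in $S$ is sparse.
\end{proof}

\subsection{Conclusion}\label{sec:proofglue}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:glue}}]
Let $K\ge\max(K_0,L)$ be an integer, to be chosen in terms of $a$. For each $u\in U$, fix a vertex $u'$ with $\dist(u',S)\ge K$ and a path $\ell_u\subset Q_{2K}(u)$ from $u$ to $u'$, with at most $dK+1$ edges, whose only vertex in $S$ is $u$. To construct it, step to a neighbour of $u$ outside $S$, then move each coordinate by at most $K$ away from $S$. If $S$ is the complement of a cube, there is room to do so because $\dist(y,S)\ge4K$. By \eqref{H2}, $\ell_u\subset\Lambda$. Define
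\begin{equation}
E_u:=\{x\connect{S\:}u\}\cap\{u'\connect{\Lambda\:}y\}\cap\{x\connect{\Lambda\:}y\}^c.
\end{equation}

\medskip\noindent\emph{Step 1: $\PP[E_u]\ge\frac a4M\tau_S(x,u)$ if $K$ is large.}
Enumerate the sparse paths from $x$ to $u$ in $S$, and let $\Gamma$ be the first open one, if there is any. Let $\mathcal C$ be the cluster of $x$ in $\Lambda$. Fix $\gamma$ with $\PP[\Gamma=\gamma]>0$. The event $\{\Gamma=\gamma\}$ says that $\gamma$ is open and that a decreasing event of the other edges occurs. If $t\in\mathcal C$, then $t$ is joined to a vertex of $\gamma$ using only these other edges. So FKG gives
\begin{equation}\label{eq:rest}
\PP[t\in\mathcal C\mid\Gamma=\gamma]\le\sum_{w\in\gamma}\tau(w,t).
\end{equation}
Now condition on $\mathcal C$ and on the edges of $\Lambda$ that touch it. This determines $\Gamma$ and leaves the edges inside $\Lambda\setminus\mathcal C$ independent with parameter $p_c$. On $\{\Gamma=\gamma\}$, the conditional probability of $E_u$ is thus $\tau_{\Lambda\setminus\mathcal C}(u',y)$. By BK, this is at least $\tau_\Lambda(u',y)-\sum_{t\in\mathcal C}\tau(u',t)\tau_\Lambda(t,y)$. Using \eqref{H2} and \eqref{eq:rest}, we get
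\begin{equation}\label{eq:error}
\PP[E_u\mid\Gamma=\gamma]\ge aM-\sum_{w\in\gamma}\sum_{t\in\Lambda}\tau(w,t)\tau(t,u')\tau_\Lambda(t,y).
\end{equation}

The inner sum is at most $CM\jb{w-u'}^{4-d}$. For the terms with $|t-y|\ge n/4$, this follows from \eqref{H1} and \eqref{eq:sums}. If $|t-y|<n/4$, then both $|w-t|$ and $|t-u'|$ are at least $n/4$, and one of them is at least $|w-u'|/2$. Therefore $\tau(w,t)\tau(t,u')\lesssim n^{-d}\jb{w-u'}^{4-d}$, while \eqref{H1} gives $\sum_{|t-y|<n/4}\tau_\Lambda(t,y)\lesssim Mn^d$.

Every $w\in S$ satisfies $|w-u'|\ge\frac13\max(K,|w-u|)$. Since $\gamma$ is sparse and $d\ge7$,
\begin{equation}
\sum_{w\in\gamma}\jb{w-u'}^{4-d}\lesssim\sum_{j\ge0}(2^jK)^{5/2}(2^jK)^{4-d}\lesssim K^{-1/2},
\end{equation}
with constants independent of $K$. Fix $K$ so large that the right-hand side of \eqref{eq:error} is at least $aM/2$. Summing over $\gamma$ and applying Lemma~\ref{lem:sparse} completes Step~1.

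\medskip\noindent\emph{Step 2: opening $\ell_u$.}
Let $E_u'$ be the event that $x\connect{S\:}u$, and that $x\connect{\Lambda\:}y$ holds when all the edges of $\ell_u$ are made open but fails when they are all made closed. This event contains $E_u$ and does not depend on the edges of $\ell_u$. So $F_u:=E_u'\cap\{\ell_u\text{ is open}\}$ satisfies $\PP[F_u]\ge p_c^{dK+1}\PP[E_u]$. On $F_u$, there is an open path from $x$ to $y$ in $\Lambda$, and every such path uses an edge of $\ell_u$.

Suppose that $I:=\{u\in U:F_u\text{ occurs}\}$ is not empty. Take an open path from $x$ to $y$ in $\Lambda$ and let $z$ be its last vertex in $\bigcup_{u\in I}\ell_u$, say $z\in\ell_v$ with $v\in I$. Go from $x$ to $v$ by an open path in $S$, then along $\ell_v$ to $z$, then along the original path to $y$. For each $u\in I$, this open route must use an edge of $\ell_u$, and only its middle portion can do so. Thus $|u-v|\le4K$ for all $u\in I$, and $|I|\le(8K+1)^d$. We conclude that
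\begin{equation}
(8K+1)^d\,\tau_\Lambda(x,y)\ge\sum_{u\in U}\PP[F_u]\ge\frac a4\,p_c^{dK+1}M\sum_{u\in U}\tau_S(x,u).\qedhere
\end{equation}
\end{proof}

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

We first bound two exit sums by applying Proposition~\ref{prop:glue} to the exterior of a cube placed under $\HH$. The bounds were first obtained in \cite[Proposition~3.1]{HMS23} and \cite[Lemma~26]{CH20}; see \cite{PS26} for a generalisation of the first.

\begin{Lem}\label{lem:exit}
One has
\begin{align}
\sum_{u\in\partial\HH}\tau_\HH(x,u)&\lesssim1&&\text{for all }x\in\HH,\label{eq:pioneers}\\
\phi_n(x)&\lesssim\frac1{1+n}&&\text{for all }x\in\partial\HH\text{ and }n\ge0.\label{eq:ruin}
\end{align}
\end{Lem}

\begin{proof}
For $m$ large, let $o:=-(m+1)\ee$ and $V:=\Z^d\setminus Q_m(o)$. Then $\HH\subset V$ and $\partial\HH\cap Q_m\subset\partial V$. Apply Proposition~\ref{prop:glue} with $S=V$, $U=\partial V$, $\Lambda=\Z^d$, target $o$ and scale $m$. Condition \eqref{H2} holds by \eqref{star}, and we obtain, for every $z\in\HH$,
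\begin{equation}\label{eq:exterior}
\sum_{t\in\partial V}\tau_V(z,t)\lesssim m^{d-2}\tau(z,o)\lesssim\Big(\frac m{|z-o|}\Big)^{d-2}\le1.
\end{equation}
Letting $m\to\infty$ proves \eqref{eq:pioneers}.

For \eqref{eq:ruin} we may assume that $n$ is large. Take $m=\lfloor\delta n\rfloor$ with $\delta\in(0,1/10)$, and $y=5n\ee$. If $n/2\le|z|\le3n$, then $\dist(z,\partial V)\ge n/4$. So \eqref{SL}, \eqref{star} and \eqref{eq:exterior} give
\begin{equation}
\tau_V(y,z)\ge\tau(y,z)-\sum_{t\in\partial V}\tau_V(y,t)\tau(t,z)\ge(c-C\delta^{d-2})n^{2-d}.
\end{equation}
Fix $\delta$ so that $C\delta^{d-2}\le c/2$. For $x\in\partial\HH\cap Q_m$, this verifies \eqref{H2} with $S=B_n(x)$, $U=\partial_\HH B_n(x)$, $\Lambda=V$, target $y$ and scale $n$. Proposition~\ref{prop:glue} gives
\begin{equation}
n^{2-d}\phi_n(x)\lesssim\tau_V(x,y).
\end{equation}
The left-hand side depends on $x$ only through $x_1$. Sum over the $(2m+1)^{d-1}$ points of $\partial\HH\cap Q_m$ at a given height. They all lie in $\partial V$, so \eqref{eq:exterior} yields $n\phi_n(x)\lesssim1$.
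\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:upper}}$(a)$]
Write $h(z):=\tau_\HH(0,z)$ and $\psi_k:=\sum_{z:z_1=k}h(z)$. Translation invariance and \eqref{eq:pioneers} give
\begin{equation}\label{eq:psi}
\psi_k=\sum_{u:u_1=0}\tau_\HH(k\ee,u)\lesssim1\qquad(k\ge0).
\end{equation}
By \eqref{SL} with $S=B_{\lfloor|z|/4\rfloor}(0)$, \eqref{eq:ruin} and \eqref{star}, we also have $h(z)\lesssim\jb z^{1-d}$. Cut an open self-avoiding path from $x$ to $y$ in $\HH$ at a lowest vertex $u$. Both pieces lie in $\HH+u$, so BK gives
\begin{equation}\label{eq:lowest}
\tau_\HH(x,y)\le\sum_{j=0}^{\min(x_1,y_1)}\sum_{u:u_1=j}h(x-u)h(y-u).
\end{equation}
In each term, one of $|x-u|$ and $|y-u|$ is at least $|x-y|/2$. Bound the corresponding factor by $C\jb{x-y}^{1-d}$ and sum the other using \eqref{eq:psi}. This gives $\tau_\HH(x,y)\lesssim(1+y_1)\jb{x-y}^{1-d}$, which is the claim if $y_1\le|x-y|$. Otherwise the claim follows from \eqref{star}.
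\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:upper}}$(b)$]
We argue as in \cite[Section~3]{PS25}. Assume that $n$ is large, and let $B:=B_n(x)$, $k:=\lfloor n/4\rfloor$ and $u\in\partial_\HH B$. Since $u$ is at distance less than $L$ from a face of $B$, some lattice symmetry $g$ satisfies $gB\subset\HH$ and $gu\in\partial\HH$. Apply \eqref{SL} from $u$, with $\Lambda=B$ and $S=B\cap g^{-1}B_k(gu)$. We have $g(\partial_BS)\subset\partial_\HH B_k(gu)$, and every $v\in S$ satisfies $n/3\le|v-x|\le2n$. Hence, by \eqref{eq:ruin} and part $(a)$,
\begin{equation}
\tau_B(u,x)\le\phi_k(gu)\max_{v\in S}\tau_\HH(v,x)\lesssim\frac1n\cdot\frac{1+\min(x_1,n)}{n^{d-1}}.
\end{equation}
It remains to sum over the $O(n^{d-1})$ choices of $u$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

For $r\ge L$, $1\le i\le d$ and $\sigma\in\{\pm1\}^d$, define the \emph{sector}
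\[
T_r(i,\sigma):=\{u\in Q_r:\sigma_iu_i>r-L\text{ and }\sigma_ju_j\ge0\text{ for all }j\}.
\]
The sectors cover $\partial Q_r$ and are images of one another under lattice symmetries. Applying \eqref{SL} with $S=Q_r$, $\Lambda=\Z^d$, $x=0$ and $y=4r\ee$, and using \eqref{star}, we find that
\begin{equation}\label{eq:sector}
\sum_{u\in T_r(i,\sigma)}\tau_{Q_r}(0,u)\gtrsim1.
\end{equation}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:lower}}$(a)$]
By translation, assume that $y=n\ee$. From \eqref{SL} with $S=\HH$ and from \eqref{eq:pioneers},
\begin{equation}
\tau_\HH(x,y)\ge\tau(x,y)-C\max_{u\in\partial\HH}\tau(u,y)\ge c\jb{x-y}^{2-d}-C(1+n)^{2-d}.
\end{equation}
This proves the claim when $\jb{x-y}\le\eta n$, for some $\eta>0$. We propagate the bound by the touching-ball argument of the strong maximum principle.

Let $\Omega:=\{\xi\in\mathbb R^d:\xi_1>0\}$. Call $\xi\in\Omega$ \emph{good} if there are $\delta,c>0$ such that $\tau_\HH(z,n\ee)\ge cn^{2-d}$ for all large $n$ and all $z\in\Z^d$ with $|z-n\xi|\le\delta n$. The good set is open and contains $\ee$. It is enough to show that it equals $\Omega$. Indeed, $|x-y|\le A\min(x_1,n)$ confines $x/n$ to a compact subset of $\Omega$ depending only on $A$. Compactness then settles the case $\jb{x-y}>\eta n$ for large $n$, and only finitely many pairs remain.

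Suppose that some point of $\Omega$ is not good. As $\Omega$ is connected, some good point $\zeta$ is closer to the non-good points than to $\partial\Omega$, in Euclidean distance. Let $\xi$ be a nearest non-good point. The open Euclidean ball centred at $\zeta$ with $\xi$ on its boundary then consists of good points. Put $\nu:=\zeta-\xi$, choose $i$ and $\sigma$ with $|\nu_i|=|\nu|$ and $\sigma_j\nu_j\ge0$ for all $j$, and let
\[
\Sigma:=\{\theta\in[-1,1]^d:\sigma_i\theta_i=1\text{ and }\sigma_j\theta_j\ge0\text{ for all }j\}.
\]
On $\Sigma$ we have $\theta\cdot\nu\ge|\nu|>0$. So we can fix $0<\rho\le\frac14\min(\xi_1,|\xi-\ee|)$ such that $\xi+\rho\Sigma$ lies in the open ball. By compactness, there are $\delta\in(0,\rho)$ and $c>0$ such that $\tau_\HH(z,n\ee)\ge cn^{2-d}$ for all large $n$ and all $z$ within distance $2\delta n$ of $n(\xi+\rho\Sigma)$.

Let $|x-n\xi|\le\delta n$ and $r:=\lfloor\rho n\rfloor$. The set $U:=x+T_r(i,\sigma)$ lies within distance $\delta n+L+1$ of $n(\xi+\rho\Sigma)$. For large $n$, Proposition~\ref{prop:glue} therefore applies with $S=Q_r(x)$, $\Lambda=\HH$, target $n\ee$ and scale $r$. With \eqref{eq:sector}, it gives $\tau_\HH(x,n\ee)\ge c'n^{2-d}$, where $c'>0$ does not depend on $x$ or $n$. So $\xi$ is good, a contradiction.
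\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:lower}}$(b)$]
If $x_1\ge n$, then $B_n(x)=Q_n(x)$ and the claim is \eqref{eq:sector} for a sector on the top face. Assume that $x_1<n$, and set
\begin{equation}
B:=B_n(x),\qquad W:=\sum_{u\in\partial_\HH B}\tau_B(x,u)(1+u_1),\qquad f(v):=\sum_{z:z_1=3n}\tau_\HH(v,z).
\end{equation}
We first show that $W\gtrsim1+x_1$.

By \eqref{eq:lowest} and \eqref{eq:psi}, $f(v)\lesssim1+v_1$ for every $v\in\HH$. Applying \eqref{eq:sector} to the bottom face of $Q_{3n}(3n\ee)$ gives $\sum_{u\in\partial\HH}\tau_\HH(3n\ee,u)\gtrsim1$. Each $u\in\partial\HH$ is at most one edge away from height $0$, so FKG and the identity in \eqref{eq:psi} give $f(0)=\psi_{3n}\gtrsim1$.

Let $v\in\HH$ with $v_1\le x_1$, and let $S:=(B+v-x)\cap\HH$. Translation by $x-v$ does not decrease heights, and it maps $S$ into $B$ and $\partial_\HH S$ into $\partial_\HH B$. Hence \eqref{SL} gives
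\begin{equation}
f(v)\le\sum_{u\in\partial_\HH S}\tau_S(v,u)f(u)\lesssim W.
\end{equation}
With $k:=\lfloor x_1/2\rfloor$, this applies to every $v\in B_k(0)$. Using \eqref{SL} again, together with \eqref{eq:ruin},
\begin{equation}
1\lesssim f(0)\le\phi_k(0)\max_{v\in B_k(0)}f(v)\lesssim\frac W{1+x_1}.
\end{equation}

Finally, split $W$ according to whether $u_1<\varepsilon n$, and use Proposition~\ref{prop:upper}$(b)$:
\begin{equation}
c(1+x_1)\le W\le(1+\varepsilon n)\phi_n(x)+(1+2n)\phi_n^\varepsilon(x)\le C\Big(\varepsilon+\frac1n\Big)(1+x_1)+3n\,\phi_n^\varepsilon(x).
\end{equation}
For $\varepsilon$ small and $n$ large, the first term on the right is at most $\frac c2(1+x_1)$. The claim follows.
\end{proof}

\end{document}
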